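# Two component dark matter with a symmetry-protected cancellation in the multi-Higgs portals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden $SU(2)_D$ doublet and a complex singlet provide a vector and a scalar dark matter (DM) candidate, coupled to the standard model (SM) through three Higgs bosons. The scalar is known to escape direct detection when it is a pseudo-Goldstone boson. We show that the vector can escape as well. If the portal couplings respect an $O(6)$ symmetry of the two hidden scalars, both DM-nucleon amplitudes vanish at zero momentum transfer, for any mediator masses. At first order in the singlet quartic coupling, the cancellation holds to all orders in the hidden gauge and Higgs couplings. We derive both one-loop amplitudes as finite one-dimensional integrals and bound them analytically. For a thermal benchmark with no resonance, degeneracy or light mediator, the vector is about three quarters of the DM. Its scattering rate is more than a thousand times smaller than in the one-portal model, and at most a tenth of the LZ limit.

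## 1 Introduction

The Higgs boson found at the LHC offers a renormalizable link between the SM and thermal DM. The difficulty is that the scalar exchange which fixes the relic density also scatters DM off nuclei.

Bian, Li, Shu and Wang [1] combined hidden $SU(2)$ vector DM [2] with a complex singlet [3]. This gives a stable vector $V$, a stable scalar $A$ and three Higgs mediators. Both components scatter at tree level in their analysis, which used the LUX data. The limit has since improved by more than two orders of magnitude [4].

For a scalar there is a well-known remedy. Gross, Lebedev and Toma [5] showed that the tree amplitude of a pseudo-Goldstone boson vanishes at zero momentum transfer. Its loop corrections were computed in [6, 7]. The idea has been extended to larger groups [8, 9] and to spin-one *mediators* [9].

For spin-one DM with Higgs mediators, the established options are kinematic. They are an $s$-channel resonance [10], secluded annihilation into a lighter mediator [11], and mediators degenerate with the Higgs boson [12]. In the recent study of a pseudo-Goldstone and a vector component by Abe and Ishikawa [13], the vector still scatters at tree level. It survives where it is a small fraction of the DM, secluded, or resonant.

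We show that the model of [1] needs none of these options and no additional field. The results are the following.

1. We find the necessary and sufficient condition for both tree amplitudes to vanish, and a symmetry of the portals that implies it.
2. At first order in the singlet quartic coupling, the cancellation survives all corrections from the hidden gauge sector and the SM.
3. Both one-loop amplitudes are finite. They are given by Eq. (3.16) and bounded by Eq. (3.17).

To our knowledge, a symmetry-based cancellation of this kind has not been given before for Higgs-portal vector DM.

Several earlier ideas enter. The tree-level condition is an instance of the criterion of [9] that the mediator coupled to DM should have no mass mixing with the Higgs field. For heavy mediators our interaction reduces to the derivative portal of [14]. Balkin et al. [15] observed that gauging a symmetry of pseudo-Goldstone DM generates no ordinary portal at one loop. A pseudo-Goldstone SM Higgs boson was used to suppress scattering in [16]. In our case the pseudo-Goldstone field is the *hidden Higgs field*, and the protection passes to the particles that get their mass from it.

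Section 2 defines the model, and Section 3 treats the relic density and direct detection. Sections 4–6 cover Higgs and electroweak constraints, vacuum stability, and the radiative stability of the cancellation. Section 7 concludes. All numerical values come from substitution in closed formulae.

## 2 The Model

The SM, with Higgs doublet $H$, is extended by an $SU(2)_D$ gauge field with coupling $g_\phi$, an $SU(2)_D$ doublet $\phi$, and a singlet $\mathbb S=(S+iA)/\sqrt2$. With the couplings named as in [1], the potential is

$$
\begin{aligned}
U={}&\tfrac{m^2}{2}|H|^2+\tfrac{\mu_\phi^2}{2}|\phi|^2+\tfrac{b_2}{2}|\mathbb S|^2-\left(\tfrac{b_1}{4}\mathbb S^2+a_1\mathbb S+{\rm c.c.}\right)+\lambda|H|^4+\tfrac{\lambda_\phi}{4}|\phi|^4+\tfrac{d_2}{4}|\mathbb S|^4\\
&+\lambda_m|H|^2|\phi|^2+\tfrac{\delta_1}{2}|\phi|^2|\mathbb S|^2+\tfrac{\delta_2}{2}|H|^2|\mathbb S|^2 .
\end{aligned}\tag{2.1}
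$$

A custodial $SO(3)$ makes the three gauge bosons $V$ degenerate and stable [2]. The symmetry $\mathbb S\to\mathbb S^*$ stabilizes $A$.

Define $\Delta_H=2|H|^2-v^2$, $\Delta_\phi=2|\phi|^2-v_\phi^2$ and $\Delta_S=2|\mathbb S|^2-v_s^2$. Trading $m^2,\mu_\phi^2,b_2$ for $v^2,v_\phi^2,v_s^2$ and completing a square gives, up to a constant,

$$
U=\frac{\lambda_s}{4}(\Delta_S+r\Delta_\phi+p\Delta_H)^2+\frac{\lambda_H}{4}\Delta_H^2+\frac{\kappa}{4}\Delta_\phi^2+\frac{\epsilon}{2}\Delta_H\Delta_\phi+\frac{b_1}{2}A^2-\sqrt2a_1S, \tag{2.2}
$$

where

$$
\lambda_s=\frac{d_2}{4},\quad r=\frac{\delta_1}{d_2},\quad p=\frac{\delta_2}{d_2},\quad \lambda_H=\lambda-p^2\lambda_s,\quad \kappa=\frac{\lambda_\phi}{4}-r^2\lambda_s,\quad \epsilon=\frac{\lambda_m}{2}-pr\lambda_s. \tag{2.3}
$$

We work in the phase where all three scalars condense, with $\lambda_s,\lambda_H,\kappa,b_1>0$ and $\epsilon^2<\lambda_H\kappa$.

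Let $O(6)$ act on the six real components of $(\phi,\mathbb S)$. We require that the only dimensionless couplings which break it are those internal to the hidden gauge sector, $g_\phi$ and $\kappa$. As in [5], we also impose $\mathbb S\to-\mathbb S$. This gives

$$
\delta_1=d_2,\quad \delta_2=2\lambda_m,\quad a_1=0,\qquad\text{that is,}\qquad r=1,\quad \epsilon=0,\quad a_1=0. \tag{2.4}
$$

The strength of the portal and all mass scales remain free.

We now set $\epsilon=a_1=0$, keeping $r$ general. Write $H=(0,h)/\sqrt2$ and $\phi=(0,\eta)/\sqrt2$. The vacuum is $(h,\eta,S)=(v,v_\phi,v_s)$, and the DM masses are $m_V=g_\phi v_\phi/2$ and $m_A^2=b_1$. The mass matrix of $\varphi=(h,\eta,S)$ is

$$
\mathcal M^2={\rm diag}(M_H^2,M_\phi^2,0)+2\lambda_s\,nn^T,\qquad n=(pv,\ rv_\phi,\ v_s), \tag{2.5}
$$

with $M_H^2=2\lambda_Hv^2$ and $M_\phi^2=2\kappa v_\phi^2$. We also write $M_s^2=2\lambda_sv_s^2$. The physical states $h_i=\sum_kR_{ik}\delta\varphi_k$ have masses $m_i$, with $m_1=125$ GeV.

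The sectors communicate only through

$$\chi\equiv\lambda_s(\Delta_S+r\Delta_\phi+p\Delta_H),$$

whose linear fluctuation is $\delta\chi=2\lambda_s\,n\cdot\delta\varphi$. For Euclidean momentum $k$, put $x=k^2$ and

$$
P_h=\frac1{x+M_H^2},\quad P_\eta=\frac1{x+M_\phi^2},\quad P_S=\frac1x,\qquad \frac1{D(x)}=\frac1{2\lambda_s}+p^2v^2P_h+r^2v_\phi^2P_\eta+\frac{v_s^2}{x}. \tag{2.6}
$$

The second term in (2.5) has rank one, so $x+\mathcal M^2$ can be inverted exactly:

$$
\langle\delta\varphi_i\delta\varphi_j\rangle=P_i\delta_{ij}-n_iP_i\,n_jP_j\,D,\qquad \langle\delta\chi\,\delta\varphi_i\rangle=n_iP_iD,\qquad \langle\delta\chi\,\delta\chi\rangle=2\lambda_s-D. \tag{2.7}
$$

The poles of $D$ lie at $x=-m_i^2$. When $v$ is negligible,

$$
P_\eta D=\frac{2\lambda_sx}{(x+m_2^2)(x+m_3^2)},\qquad m_2^2+m_3^2=M_\phi^2+M_s^2+2\lambda_sr^2v_\phi^2,\qquad m_2m_3=M_\phi M_s. \tag{2.8}
$$

The function $D$ vanishes at $x=0$, which is the kinematics of nuclear scattering. It is unsuppressed at the time-like momenta of annihilation.

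## 3 Dark matter analysis

We illustrate the general formulae with the point in Table 1, which satisfies (2.4).

| $g_\phi$ | $\lambda_s$ | $\kappa$ | $p$ | $v_\phi$ | $v_s$ | $m_V$ | $m_A$ | $M_\phi=M_s$ | $m_2$ | $m_3$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 1/4 | 1/2 | 1 | 1 | $\sqrt2$ | 1/2 | 3/2 | 1 | $1/\sqrt2$ | $\sqrt2$ |

*Table 1. The benchmark. Dimensionful entries are in TeV, and $m_{2,3}$ follow from (2.8).*

### 3.1 Relic density analysis

We take $m_V$ well below $m_2$, $m_3$ and $m_A$. The vector then cannot annihilate into hidden states and must use the portal, which is the hardest case for direct detection. We work at leading order in the DM velocity and in $v$ over the hidden scales, away from resonances.

The two components freeze out separately (Appendix B). Their fractions of the observed density are

$$
F_X\simeq\frac{\sigma_{\rm th}}{(\sigma v)_X},\qquad X=V,A,\qquad \sigma_{\rm th}\simeq2\times10^{-26}\,{\rm cm^3/s}\simeq1.71\times10^{-9}\,{\rm GeV^{-2}}, \tag{3.1}
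$$

where $\sigma_{\rm th}$ is the standard thermal value [17]. Appendix A gives

$$
(\sigma v)_V=\frac{\lambda_s^2p^2E^2}{144\pi m_V^2},\qquad E=\left.\frac{s^2}{|s-m_2^2|\,|s-m_3^2|}\right|_{s=4m_V^2}, \tag{3.2}
$$

and the corresponding formula (A.2) for $A$.

At the benchmark $E=2$. There $s=m_2m_3$, where the amplitude (2.8) is *smallest* between its two poles, so there is no resonant enhancement. We obtain

$$
(\sigma v)_V=2.2\times10^{-9}\,{\rm GeV^{-2}},\quad (\sigma v)_A=6.9\times10^{-9}\,{\rm GeV^{-2}},\qquad F_V\simeq0.78,\quad F_A\simeq0.25. \tag{3.3}
$$

The sum matches the observed density within the accuracy of the approximations, which we estimate at 20%. Both fractions scale as the square of the overall hidden mass scale. A rescaling by about 10% therefore absorbs this uncertainty.

### 3.2 Direct detection

At zero momentum transfer a nucleon acts as a source $U\to U+Jh$. Its matrix element is $f_Nm_N/v$, with $f_N\simeq0.30$ [18, 19]. The forward amplitude is the derivative of the DM pole mass with respect to $J$. For $\epsilon=a_1=0$ we have $dh/dJ=-1/M_H^2$. For $m_X\gg m_N$, the spin-independent cross section is then

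$$
\sigma_X=\frac{f_N^2m_N^4}{\pi v^4M_H^4}(m_X\xi_X)^2=9.7\times10^{-48}\,{\rm cm^2}\left(\frac{125\,{\rm GeV}}{M_H}\right)^4\left(\frac{m_X\xi_X}{\rm GeV}\right)^2,\qquad \xi_X\equiv\frac{d\ln m_X}{d\ln h}. \tag{3.4}
$$

The derivative is taken along the family of vacua labelled by $J$. If $h_1$ is the lightest mediator, then $M_H\ge125$ GeV.

**1. Tree level**

Consider the general potential (2.2). The masses are $m_V=g_\phi\eta/2$ and $m_A^2=b_1+\chi$. For any $J$, the stationarity conditions for $\eta$ and $S$ are

$$
\kappa\Delta_\phi+\epsilon\Delta_H+r\chi=0,\qquad \chi S=\sqrt2a_1. \tag{3.5}
$$

At a nondegenerate minimum $dh/dJ\ne0$. We claim that

$$
\xi_V=\xi_A=0\quad\Longleftrightarrow\quad \epsilon=0\ \text{ and }\ p\,a_1=0. \tag{3.6}
$$

Suppose $d\eta=d\chi=0$. The first equation of (3.5) gives $\epsilon=0$, and the second gives $a_1\,dS=0$. The definition of $\chi$ gives $S\,dS=-p\,h\,dh$, so $pa_1=0$.

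Conversely, if $\epsilon=p=0$ the SM decouples. If $\epsilon=a_1=0$, then (3.5) gives $\chi=0$ and $\eta=v_\phi$ for every $J$. This proves (3.6).

The symmetry (2.4) therefore cancels both amplitudes. The singlet adjusts to the nucleon so as to hold $\chi$ at zero, and $\chi$ is all that the DM feels. For $a_1=0$ and general $\epsilon$, Eq. (3.5) gives

$$
\xi_V^{\rm tree}=-\frac{2\epsilon v^2}{M_\phi^2},\qquad \xi_A^{\rm tree}=0. \tag{3.7}
$$

The second equality is the mechanism of [5].

**2. All orders in the hidden gauge and Higgs couplings**

Since $g_\phi$ and $\kappa$ break $O(6)$ and need not be small, one might expect them to spoil the cancellation at relative order $g_\phi^2/16\pi^2$ or $\kappa/16\pi^2$. They do not.

Take $\epsilon=a_1=0$ and expand in $\lambda_s$ at fixed $M_s$, $p$ and $r$. At order zero there are three decoupled theories: the SM, the hidden gauge-Higgs theory, and a free singlet. We treat the first two exactly.

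Let $\mathcal O=r\Delta_\phi+p\Delta_H$, with its exact vacuum expectation value absorbed into $v_s^2$. Put $S=v_s+\sigma$. The first term of (2.2) becomes

$$
\tfrac12M_s^2\sigma^2+\sqrt{\lambda_s/2}\;M_s\,\sigma\,(\mathcal O+\sigma^2+A^2)+\tfrac14\lambda_s(\mathcal O+\sigma^2+A^2)^2. \tag{3.8}
$$

A connected $V$-nucleon amplitude needs an insertion of $\Delta_\phi$ and an insertion of $\Delta_H$. At order $\lambda_s$ these come only from the contact term $\mathcal O^2$ or from one $\sigma$ exchange. With momentum transfer squared $t$, their sum is

$$
\mathcal A(t)=-\frac{\lambda_spr}{2}\left[1-\frac{M_s^2}{M_s^2-t}\right]\langle V'|\Delta_\phi|V\rangle\,\langle N'|\Delta_H|N\rangle+O(\lambda_s^2). \tag{3.9}
$$

The matrix elements are exact form factors of the decoupled theories, and their renormalization is absorbed in $r$ and $p$. They are finite at $t=0$, where they are derivatives of $m_V^2$ and $m_N^2$ with respect to scalar mass parameters.

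The bracket vanishes at $t=0$. Hence $\mathcal A(0)$ has no term linear in $\lambda_s$, at any order in $g_\phi$, $\kappa$ and the SM couplings. Replacing $r\Delta_\phi$ by $A^2$ gives the same result for $A$.

**3. One loop**

We now keep the full dependence on $\lambda_s$ and compute the $J$-dependent part of the one-loop pole masses. We use Landau gauge and dimensional regularization, and write $\int_k=\int d^4k/(2\pi)^4$. The symbol $\doteq$ means equality up to $J$-independent terms.

The tree background has $\eta=v_\phi$, $\chi=0$ and $S^2=v_s^2-p(h^2-v^2)$. The masses of $V$, $A$ and the hidden Goldstone bosons do not depend on $J$. Equations (2.5)–(2.7) remain valid with

$$n\to(ph,\ rv_\phi,\ S),\qquad M_H^2\to\lambda_H(3h^2-v^2).$$

*Tadpoles.* The field equation of $S$ implies $\langle\chi S\rangle=0$. At one loop this reads $S\langle\chi\rangle+\int_k\langle\delta\chi\,\delta S\rangle=0$, so

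$$
\langle\chi\rangle=-\int_k\frac Dx. \tag{3.10}
$$

This fixes $\langle\chi\rangle$ completely, so no separate SM tadpole is needed. In the field equation of $\eta$, the hidden gauge and Goldstone loops are independent of $J$. What remains is

$$
M_\phi^2\langle\delta\eta\rangle+3\kappa v_\phi\int_k\langle\delta\eta\,\delta\eta\rangle+rv_\phi\langle\chi\rangle+r\int_k\langle\delta\chi\,\delta\eta\rangle\doteq0 .
$$

Using (2.7), (3.10) and $1/x-P_\eta=M_\phi^2P_\eta/x$, we find

$$
\frac{\langle\delta\eta\rangle}{v_\phi}\doteq\int_kD\left[\frac{r(1-r)}{M_\phi^2\,x}+r^2\left(\frac{P_\eta}{x}+\frac32P_\eta^2\right)\right]. \tag{3.11}
$$

*Vector self-energy.* Only the $\eta$ seagull, the $V\eta$ loop and the Goldstone-$\eta$ loop depend on $J$. For external momentum $Q^2=-m_V^2$ and polarization $e$, they sum to

$$
\frac{\Pi_V}{m_V^2}\doteq\frac1{v_\phi^2}\int_k\langle\delta\eta\,\delta\eta\rangle\left[1-4\,\frac{m_V^2+(e\cdot k)^2}{x+2k\cdot Q}\right]\doteq-r^2\int_kD\,P_\eta^2\,(1-4T). \tag{3.12}
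$$

Here $T$ is the angular average of the fraction. By Appendix D,

$$
T=\frac{1-z_V}{z_V}+\frac{z_V(4-z_V)}{12},\qquad z_X\equiv\frac{2}{1+\sqrt{1+4m_X^2/x}} .
$$

The mass shift is $\delta m_V/m_V=\langle\delta\eta\rangle/v_\phi+\Pi_V/(2m_V^2)$.

*Scalar self-energy.* There are three contributions: $\langle\chi\rangle$, the remaining contraction $2\lambda_s\langle A^2\rangle$ of the $A^4$ vertex, and the $A$-$\delta\chi$ bubble. The constant $2\lambda_s$ in $\langle\delta\chi\,\delta\chi\rangle$ cancels the second of these. With $Q^2=-m_A^2$, this leaves

$$
\delta m_A^2\doteq\int_kD\left[\frac1{x+2k\cdot Q}-\frac1x\right]=-m_A^2\int_kD\,\frac{z_A^2}{x^2}. \tag{3.13}
$$

*Result.* Now set $r=1$. Both mass shifts have the form $\delta m_X/m_X\doteq\int_kD\,K_X$, with the $J$-independent kernels

$$
K_V=\frac{P_\eta}{x}+(1+2T)P_\eta^2,\qquad K_A=-\frac{z_A^2}{2x^2}. \tag{3.14}
$$

Along the background, $dS^2/d\ln h=-2pv^2$ and $dP_h^{-1}/d\ln h=\zeta M_H^2$, where $\zeta=3$.

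The top loop also couples gluons to *two* Higgs fields, and this contributes at the same order [7]. Appendix D shows that its only effect is to replace $\zeta$ by a known function $\zeta(x)$ with $3<\zeta(x)<4$. We neglect the analogous light-quark terms, which carry an extra Yukawa coupling, and twist-two operators.

Differentiating (2.6) gives

$$
\frac{dD}{d\ln h}=\frac{pv^2}{x}D^2\,W,\qquad W=2-p\left[2y-\zeta\,y(1-y)\right],\qquad y=\frac{x}{x+M_H^2}. \tag{3.15}
$$

Since $\int_k=\int x\,dx/16\pi^2$, the one-loop amplitudes are

$$
\boxed{\ \xi_X=\frac{p\,v^2}{16\pi^2}\int_0^\infty dx\;D(x)^2\,W(x)\,K_X(x),\qquad X=V,A.\ } \tag{3.16}
$$

The integrals converge, because $K_X=O(x^{-2})$ at large $x$ and $D=O(x)$ at small $x$. Counterterms do not contribute. By (3.6), only those of $a_1$ and $\epsilon$ could do so. The first is forbidden by $\mathbb S\to-\mathbb S$, and the second vanishes at $r=1$ (Section 6).

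There are two checks.

- For $r\neq1$, the first term of (3.11) adds $8\lambda_s^2p(1-p)r(1-r)\,v^2\ln\mu^2/(16\pi^2M_\phi^2)$ to $\xi_V$. This cancels the scale dependence of (3.7) implied by the independently derived $\beta$ function (6.1).
- The scalar amplitude $m_A^2\xi_A$ vanishes as $m_A\to0$, as it must for a Goldstone boson [5, 6].

**4. Bounds on the one-loop amplitudes**

Each factor in (3.16) has an elementary bound.

- All terms of $1/D$ are positive, so $0<D\le2\lambda_sx/(x+M_s^2)$.
- We have $T\le m_V/\sqrt x+1/4$. Hence $0<x^2K_V\le5/2+2m_V/\sqrt x$. Also $x^2|K_A|\le1/2$.
- The bracket in $W$ lies between $-(\zeta-2)^2/4\zeta\ge-1/4$ and $2$. Hence $|W|\le2C_p$, where $C_p=1+p/8$ for $0\le p\le2$ and $C_p=1+|p|$ otherwise.

Using $\int_0^\infty dx\,(x+M_s^2)^{-2}=M_s^{-2}$ and $\int_0^\infty dx\,x^{-1/2}(x+M_s^2)^{-2}=\pi/(2M_s^3)$, we obtain

$$
\boxed{\ |\xi_V|\le C_p\,\frac{\lambda_s}{8\pi^2}\,\frac{|p|v^2}{v_s^2}\left(5+\frac{2\pi m_V}{M_s}\right),\qquad |\xi_A|\le C_p\,\frac{\lambda_s}{8\pi^2}\,\frac{|p|v^2}{v_s^2}.\ } \tag{3.17}
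$$

These bounds hold for every spectrum, with no expansion in $v$ or in the mixing angles. They do not depend on $\kappa$, and they depend on $g_\phi$ only through $m_V$.

**5. Comparison with experiment**

For masses of several hundred GeV and above, the LZ limit [4] applied to two components is approximately

$$
\sum_XF_X\,\sigma_X\,\frac{\rm TeV}{m_X}\lesssim3\times10^{-47}\,{\rm cm^2}. \tag{3.18}
$$

Combining (3.1), (3.2), (3.4) and (3.17), the overall portal strength cancels:

$$
F_V\sigma_V\lesssim1.8\times10^{-47}\,{\rm cm^2}\left[\frac{C_p\lambda_s}{E}\,\frac{m_V^2}{M_s^2}\left(5+\frac{2\pi m_V}{M_s}\right)\right]^2. \tag{3.19}
$$

For example, take $0\le p\le1$, $M_s\ge2m_V$ and $m_{2,3}\le2\sqrt2\,m_V$, so that $E\ge1$. Throughout this region the vector contribution is below the limit if $\lambda_s\lesssim0.5\,(m_V/{\rm TeV})^{1/2}$.

Compare the one-portal model [2] with a hidden Higgs boson of mass $m'$ well above $m_V$. There $\xi_V=-\lambda_mv^2/m'^2$, and (A.1) holds with $pP_\eta D$ replaced by $\lambda_m/(m'^2-s)$. The same approximations give

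$$
F_V\sigma_V\simeq6.9\times10^{-45}\,{\rm cm^2}\left(1-\frac{4m_V^2}{m'^2}\right)^2. \tag{3.20}
$$

This is excluded except near the resonance. Table 2 shows the comparison.

| Model and component | $F_X\sigma_X$ in cm² | Ratio to the limit (3.18) |
|---|---|---|
| One portal, $V$, $m'=0.71$ TeV | $6.9\times10^{-45}$ | $460$ |
| One portal, $V$, $m'=1.41$ TeV | $1.7\times10^{-45}$ | $115$ |
| Table 1, $V$ | $\le1.5\times10^{-48}$ | $\le0.1$ |
| Table 1, $A$ | $\le7\times10^{-50}$ | $\le0.002$ |

*Table 2. Rates for $m_V=500$ GeV. At the benchmark, (3.17) gives $|\xi_V|\le8.8\times10^{-4}$ and $|\xi_A|\le1.1\times10^{-4}$.*

The tree amplitude at finite momentum transfer is suppressed by $|t|/M_s^2\sim10^{-8}$ and is negligible.

## 4 Higgs indirect search and electroweak precision constraints

### 4.1 Higgs indirect search

By (2.7), the light state satisfies $D^{-1}(-m_1^2)=0$ and $R_{1k}\propto n_kP_k(-m_1^2)$. At the benchmark this gives $M_H=126.9$ GeV and

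$$
(R_{1h},R_{1\eta},R_{1S})=(0.984,\ 0.002,\ -0.175). \tag{4.1}
$$

The state $h_1$ has no new decay channel, so all signal strengths equal $R_{1h}^2=0.97$. The mixing $\sin\theta=0.175$ is below the current limits of $0.31$ (ATLAS) and $0.23$ (CMS) compiled in [13]. It is above the projected HL-LHC sensitivity of $0.148$ quoted there. Higgs coupling measurements can thus test a point that direct detection does not presently reach.

### 4.2 Electroweak precision observables constraints

The leading logarithms of the oblique parameters [20] are

$$
\Delta S=\frac{L}{12\pi},\qquad \Delta T=-\frac{3L}{16\pi\cos^2\theta_W},\qquad L=\sum_{i=2,3}R_{ih}^2\ln\frac{m_i^2}{m_1^2}\le\sin^2\theta\,\ln\frac{m_3^2}{m_1^2}. \tag{4.2}
$$

At the benchmark $L\lesssim0.15$. Then $\Delta S\lesssim0.004$ and $|\Delta T|\lesssim0.012$, well inside the experimental errors.

## 5 Vacuum stability

Under (2.4), the potential (2.2) is a sum of squares that vanishes at our vacuum. That vacuum is therefore a global minimum at tree level.

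For the running couplings, write the quartic potential as $\sum_{ij}\Lambda_{ij}|\Phi_i|^2|\Phi_j|^2$ with $\Phi=(H,\phi,\mathbb S)$. All entries are positive at the benchmark. In particular $\Lambda_{HH}=\lambda_H+p^2\lambda_s\simeq0.38$, which is the threshold effect of [21]. The one-loop equations (C.1) preserve this positivity, for three reasons.

- If an off-diagonal entry reaches zero, its $\beta$ function is non-negative.
- $\Lambda_{SS}$ increases. So does $\Lambda_{\phi\phi}$, because $24\Lambda_{\phi\phi}^2-9g_\phi^2\Lambda_{\phi\phi}+\frac98g_\phi^4>0$.
- With $y_t^2\le0.9$ and $9g^2+3g'^2\le4.3$, we have $\beta_{HH}\ge24\Lambda_{HH}^2+(12y_t^2-4.3)\Lambda_{HH}-6y_t^4$. This is positive at $\Lambda_{HH}=0.38$.

One singlet thus keeps the potential bounded below wherever perturbation theory applies. The benchmark does reach a Landau pole below the Planck scale. We regard it as an effective theory below about 100 TeV.

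## 6 Naturalness of the cancellation

An accidental blind spot is generally displaced at one loop [22]. Here, on the surface $\epsilon=0$, Appendix C gives

$$
16\pi^2\frac{d\epsilon}{d\ln\mu}=8\lambda_s^2\,p(1-p)\,r(1-r), \tag{6.1}
$$

$$
16\pi^2\frac{dr}{d\ln\mu}=r\left[12\kappa-\tfrac92g_\phi^2+4\lambda_s(r-1)(r+3)\right]. \tag{6.2}
$$

Apart from the trivial cases $pr=0$, Eq. (6.1) vanishes only at $r=1$ and at $p=1$. The first is our symmetry, and the second is the analogous $O(6)$ acting on $(H,\mathbb S)$.

Because $g_\phi$ and $\kappa$ break $O(6)$, the relations (2.4) are a matching condition at some scale $\Lambda_0$. The breaking reaches $\epsilon$ only in combination with further portal insertions, as in collective symmetry breaking [23]. Inserting the solution of (6.2) in (6.1), the leading logarithm is of two-loop order:

$$
\epsilon(\mu)\simeq-4\lambda_s^2\,p(1-p)\left(12\kappa-\tfrac92g_\phi^2\right)\left[\frac{\ln(\Lambda_0/\mu)}{16\pi^2}\right]^2. \tag{6.3}
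$$

As a generous estimate, take $\lambda_s=1/4$, $|p(1-p)|=1/4$, $|12\kappa-\frac92g_\phi^2|=10$ and $\Lambda_0/\mu=100$. Then $|\epsilon|\simeq5\times10^{-4}$. At the benchmark, Eqs. (3.7), (3.17) and (3.18) allow $|\epsilon|$ up to about $0.015$. There is ample room for this running, and for threshold corrections of a few per cent to (2.4).

The spontaneously broken symmetry $\mathbb S\to-\mathbb S$ would produce domain walls, which a tiny $a_1$ removes. Let $\chi_0=\sqrt2a_1/v_s$. The energy bias $2\chi_0v_s^2$ overcomes a wall tension of order $M_sv_s^2$ once $\chi_0$ exceeds $M_s$ times the Hubble rate. The value $\chi_0=1\,{\rm GeV}^2$ is far more than enough. By (3.5) it adds only $|\xi_V|\simeq\chi_0|p|v^2/(v_s^2M_\phi^2)\simeq3\times10^{-8}$.

## 7 Discussions and conclusion

In the two component model of [1], an $O(6)$ symmetry of the portals cancels the nuclear scattering of the vector and the scalar together, while annihilation stays unsuppressed. The cancellation needs no relation among the masses. Its one-loop remainder is finite and obeys (3.17). A dominant thermal vector can therefore annihilate directly into SM particles, away from any resonance, and still satisfy LZ.

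The argument for (3.9) used nothing about the hidden sector except that it couples through $|\phi|^2$. It applies equally to other gauge groups and to fermions that get their mass from $\phi$. The result (3.16) holds unchanged for an abelian vector, because the non-abelian vertices enter only $J$-independent terms.

The analysis has three limitations. The relations (2.4) are assumed at a matching scale, and we have not built an ultraviolet theory that produces them. The relic density is an analytic estimate, and two-loop effects are estimated only through their leading logarithm. We have also not studied direct searches for $h_{2,3}$ or indirect detection.

## Appendix A: Annihilation Cross Sections

We set $r=1$ and neglect $v$. By Goldstone equivalence, the channels $WW$, $ZZ$ and $h_1h_1$ count as four massless real scalars. Propagators are evaluated at $x=-s$.

At threshold, each ordered pair $(i,j)$ of final particles contributes $|\mathcal A|^2\beta_{ij}/(64\pi m_X^2)$ to $\sigma v$. Here $\beta_{ij}=2|\mathbf p_{\rm f}|/\sqrt s$, with $\mathbf p_{\rm f}$ the final momentum.

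**Vector.** The $VV\eta$ vertex is $2m_V^2\,e\cdot e'/v_\phi$, and each real component of $H$ couples to $\delta\chi$ with strength $p$. By (2.7), $|\mathcal A|=2m_V^2|pP_\eta D\,e\cdot e'|$. The spin average and the $SU(2)_D$ average each give $1/3$, so

$$
(\sigma v)_V=\frac{m_V^2}{36\pi}\,(pP_\eta D)^2. \tag{A.1}
$$

With (2.8), this is (3.2).

The channels $t\bar t$ and $h_1h_{2,3}$ are of higher order in $v$. Semi-annihilation $VV\to Vh_1$ is proportional to $R_{1\eta}^2$, which is $4\times10^{-6}$ at the benchmark. The process $VV\to Vh_2$ carries a Boltzmann factor of about $e^{-10}$ at freeze-out.

**Scalar.** The scalar vertices come from $\frac12\delta\chi\,\mathcal Q+\frac14\lambda_s\mathcal Q^2+\kappa v_\phi\,\delta\eta^3$, where $\lambda_s\mathcal Q$ is the part of $\chi$ quadratic in the fluctuations. The contact term $2\lambda_s$ and the exchange $-\langle\delta\chi\,\delta\chi\rangle$ add up to $D$. Including the other $s$-channel terms and the $t$- and $u$-channel exchange of $A$, we find at $s=4m_A^2$

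$$
(\sigma v)_A=\frac{1}{64\pi m_A^2}\Big[4p^2D^2+3(P_\eta D)^2(s^2-4sm_V^2+12m_V^4)\beta_{VV}+\sum_{i,j=2,3}\Gamma_{ij}^2\beta_{ij}\Big], \tag{A.2}
$$

where

$$
\Gamma_{ij}=D\left[\delta_{ij}-c_i\ell_j-c_j\ell_i-3M_\phi^2P_\eta R_{i\eta}R_{j\eta}\right]-\frac{4c_ic_j}{s-m_i^2-m_j^2},
$$

with $c_i=2\lambda_s\sum_kn_kR_{ik}$ and $\ell_i=\sum_kn_kP_kR_{ik}$.

At the benchmark, $h_2=(-\delta\eta+\sqrt2\,\delta S)/\sqrt3$ and $h_3=(\sqrt2\,\delta\eta+\delta S)/\sqrt3$. Then $D=72/119$ and

$$
(\Gamma_{22},\Gamma_{33},\Gamma_{23})=(0.659,\ 0.413,\ -0.191),\qquad(\beta_{22},\beta_{33},\beta_{23})=(0.882,\ 0.333,\ 0.687).
$$

The three terms in the bracket of (A.2) are $1.46$, $1.18$ and $0.49$, which gives (3.3).

## Appendix B: Boltzmann equations

The scalar freezes out at a temperature $T_A\simeq m_A/25$, while $V$ is still in equilibrium. Let $\bar n_X$ be the equilibrium densities and $\mathcal H$ the Hubble rate. The coupled equations then reduce to

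$$
\dot n_A+3\mathcal Hn_A=-(\sigma v)_A(n_A^2-\bar n_A^2),
$$

and, after $A$ has frozen out,

$$
\dot n_V+3\mathcal Hn_V=-(\sigma v)_V(n_V^2-\bar n_V^2)+(\sigma v)_{AA\to VV}\,n_A^2 .
$$

Without the last term these give (3.1). The same separation was checked numerically in the related model of [13].

To estimate the last term, let $Y_X$ be the number density per entropy. At $T_V\simeq m_V/25$, the first equation gives $Y_A\simeq Y_A^\infty/(1-T_V/T_A)$. At the benchmark $T_V\simeq T_A/3$ and $Y_A^\infty\simeq0.1\,Y_V^\infty$. The scalars that annihilate later thus amount to about 5% of $Y_V^\infty$, and only part of them yield vectors.

## Appendix C: One loop $\beta$ functions

For multiplets with $N=(4,4,2)$ real components, the general one-loop result [24] becomes

$$
\beta_{ij}\equiv16\pi^2\frac{d\Lambda_{ij}}{d\ln\mu}=2\sum_kN_k\Lambda_{ik}\Lambda_{kj}+(B_i+B_j)\Lambda_{ij}+8\Lambda_{ij}^2+\delta_{ij}G_i . \tag{C.1}
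$$

Here $B_i=4\Lambda_{ii}+\gamma_i$, with

$$
\gamma=\left(6y_t^2-\tfrac92g^2-\tfrac32g'^2,\ -\tfrac92g_\phi^2,\ 0\right),\qquad G=\left(\tfrac34g^4+\tfrac38(g^2+g'^2)^2-6y_t^4,\ \tfrac98g_\phi^4,\ 0\right).
$$

Let $u=(1,0,-p)$ and $u'=(0,1,-r)$. Then $\epsilon=u^T\Lambda u'$, $\Lambda u=(\lambda_H,\epsilon,0)$ and $\Lambda u'=(\epsilon,\kappa,0)$. The third components vanish, so the running of $p$ and $r$ drops out and $16\pi^2\,d\epsilon/d\ln\mu=u^T\beta u'$.

At $\epsilon=0$, the first, second and fourth terms of (C.1) contribute nothing. The third gives $8\lambda_s^2(p^2r^2-pr^2-p^2r+pr)$, which is (6.1).

Similarly, at $\epsilon=0$,

$$
16\pi^2\lambda_s\frac{dr}{d\ln\mu}=\sum_iu'_i\beta_{iS}=8\kappa r\lambda_s+(B_\phi-B_S)r\lambda_s+8r(r-1)\lambda_s^2 .
$$

Inserting $B_\phi-B_S=4\kappa+4(r^2-1)\lambda_s-\frac92g_\phi^2$ gives (6.2).

## Appendix D: Loop functions

**Vector loops.** Let $q=k+Q$, so that $e\cdot q=e\cdot k$. The $V\eta$ and Goldstone-$\eta$ loops share the factor $-(4m_V^4/v_\phi^2)\langle\delta\eta\,\delta\eta\rangle$. It multiplies

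$$
\frac{1-(e\cdot k)^2/q^2}{q^2+m_V^2}+\frac{(e\cdot k)^2}{m_V^2q^2}=\frac{1+(e\cdot k)^2/m_V^2}{q^2+m_V^2}.
$$

Adding the seagull term $(m_V^2/v_\phi^2)\langle\delta\eta\,\delta\eta\rangle$ gives (3.12).

**Angular averages.** In the rest frame, $x+2k\cdot Q=x(1+ib\cos\vartheta)$ with $b=2m_X/\sqrt x$. With the weight $(2/\pi)\sin^2\vartheta\,d\vartheta$,

$$
\left\langle\frac1{1+ib\cos\vartheta}\right\rangle=z_X,\qquad\left\langle\frac{\sin^2\vartheta}{1+ib\cos\vartheta}\right\rangle=\frac{(1+b^2)z_X-1}{b^2}=\frac{z_X(4-z_X)}4 .
$$

Together with $(e\cdot k)^2\to\frac13x\sin^2\vartheta$ and $m_X^2/x=(1-z_X)/z_X^2$, these give $T$ and (3.13).

**Top loop.** The top quark supplies a fraction $\tau\le2/(27f_N)<1/4$ of the source, through the term $\tau Jv\ln h$ [18]. It therefore adds $-\tau J\,\omega(x)/v$ to $P_h^{-1}$, where $\omega(0)=1$.

The form factor $\omega$ is the Higgs two-point function in a gluon background, given in Eqs. (A.32)–(A.34) of [7]. In our normalization it is

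$$
\omega=\frac32\;\frac{\rho-2+2(\rho+1)\,\alpha/\sinh\alpha}{\rho(\rho+4)},\qquad \rho=\frac{x}{m_t^2},\qquad\cosh\alpha=1+\frac\rho2 .
$$

Since $\delta\ln h=-J/(vM_H^2)$, we obtain $\zeta(x)=3+\tau\,\omega(x)$. The inequalities $1/\cosh\alpha\le\alpha/\sinh\alpha\le1$ give

$$
\frac{3}{2(\rho+2)}\le\omega\le\frac{9}{2(\rho+4)}\le\frac98 .
$$

Hence $3<\zeta<4$, as used in Section 3.2.
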